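# The Geometry of Phase Retrieval with Deterministic Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which property of an instrument makes phase retrieval easy? The least-squares fit to the magnitudes $y_k=|a_k^*x|$ is known to have no spurious local minimizers when the vectors $a_k\in\mathbb C^n$ are sufficiently random. We replace randomness of the measurements by a condition that can be checked in polynomial time: a spectral gap for two entrywise squares of their Gram matrix. For *every* family of vectors with this property, and for all but a vanishing fraction of signals, every second-order critical point of the least-squares objective over $n\times2$ matrices recovers $x$ exactly. The same holds over vectors, unless some signal produces nearly constant magnitudes. The result covers $\operatorname{polylog}(n)$ Fourier images taken at explicit defocus settings, any $\operatorname{polylog}(n)$ phase masks with small correlations, and $n\operatorname{polylog}(n)$ samples from an arbitrary 2-design. The proof rests on two deterministic covering estimates, which show that the nonlinear part of the gradient takes few essentially different values.

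## 1 Introduction

### 1.1 A Fixed Instrument and a Nonconvex Formulation

We observe $y_k=|a_k^*x|$ for $k=1,\dots,m$ and wish to find $x\in\mathbb C^n$ up to a global phase. Consider the objective

$$f(Z)=\frac1{2m}\sum_{k=1}^m\big(\|a_k^*Z\|^2-y_k^2\big)^2,\qquad Z\in\mathbb C^{n\times p}.\tag{1.1}$$

Call $f$ *benign* if every point with zero gradient and positive semidefinite Hessian satisfies $ZZ^*=xx^*$.

Sun, Qu and Wright [SQW18] proved that $f$ is benign with high probability when $p=1$, the $a_k$ are independent Gaussian vectors, and $m\ge Cn\log^3n$. They asked for an extension to practical schemes, naming $t$-designs and masked Fourier transforms. A physical instrument need not be random at all, so we take their question in the following form.

> **Problem.** Given the vectors $a_1,\dots,a_m$, can one tell by an efficient computation that (1.1) will be benign?

### 1.2 An Example from Optics

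A standard way to measure a wavefront is to record it at several defocus settings. The method goes back to electron microscopy [Mis73] and was used to diagnose the Hubble telescope [FMSS93]. In a discrete model, $x$ is an image on $\mathbb Z_q^2$, with $q$ an odd prime and $n=q^2$, and

$$a_{b,k}(j)=\exp\big(2\pi\mathrm i\,(b|j|^2+k\cdot j)/q\big),\qquad b=1,\dots,L,\quad k\in\mathbb Z_q^2.\tag{1.2}$$

No theorem can cover all signals here, since any two single-pixel images give identical data. The natural goal is to cover *most* signals. The usual proof strategy is then unavailable. It uses $m\gg n$ independent measurements to pay for a union bound over the $n$-dimensional search space, whereas a random signal supplies only $n$ random variables.

### 1.3 A Geometric Analysis

Suppose $\|a_k\|^2=n$ and $\frac1m\sum_ka_ka_k^*=I$. Then $|a_k^*a_l|^2/(mn)$ is the transition matrix of a random walk on the detectors. We ask that its second eigenvalue be at most $\lambda$. We also ask that the matrix $(a_k^*a_l)^2/(mn)$ have norm at most $\lambda$. This second requirement excludes, for instance, real vectors, which cannot distinguish $x$ from $\bar x$. For (1.2) with $L\le q$, both hold with $\lambda=2/L$.

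**Informal Statement of the Main Results; see Theorems 2.2 and 3.1.** *Suppose $\lambda\le c/\log^{C}m$. For all but a $1/m$ fraction of signals, $f$ is benign for every $p\ge2$. It is also benign for $p=1$ if no nonzero signal has nearly constant magnitudes. In these cases a trust-region method recovers $x$ to accuracy $\epsilon$ in $\operatorname{poly}(n,1/\epsilon)$ steps, with no special initialization.*

### 1.4 Prior Arts and Connections

**Landscapes for random measurements.** The Gaussian sample size in [SQW18] was reduced to $Cn\log n$ in [CHLW22]. McRae [McR25] showed that extra columns in (1.1) allow sub-Gaussian vectors and $m=O(n)$. His deterministic criteria assume a lower isometry inequality over the whole search space, which is then verified using randomness of the $a_k$. Inequality (6.10) below comes from his framework. For random masks, see [CLS15, HL26] for convex recovery and [CJWX26] for overparametrized landscapes. We do not improve the logarithmic factors for these random models.

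**Designs.** Semidefinite programming succeeds with $Ctn^{1+2/t}\log^2n$ samples from a $t$-design when $t\ge3$ [GKK15], and with $Cn\log n$ samples when $t\ge4$ [KRT17]. For certain 2-designs and signals, order $n^2$ samples are necessary [GKK15]. Corollary 4.3 shows that such signals are exceptional for every 2-design.

**Deterministic measurements.** Known efficient deterministic schemes use order $n^2$ vectors [BBCE09] or are built around a particular reconstruction procedure [CESV13, BH15, IVW16]. For continuous analogues of (1.2) there are uniqueness theorems [Jam14]. We know of no earlier recovery guarantee, convex or nonconvex, for (1.2) with polylogarithmic $L$, or under a general spectral condition. Moving the randomness from the matrix to the signal is familiar in sparse approximation [Tro08, CP09]. In phase retrieval, random signals were used in [DB22] to analyze linearized message passing with structured matrices.

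**Techniques.** Our first spectral condition says that the measurement channel is a quantum expander (cf. [Has07]). Lemma 6.2 adapts the Gaussian shift proof of the dual Sudakov inequality [LT91] to a cubic map. Its conclusion is a low-complexity gradient condition in the sense of [CD16, Eld18]. Lemma 6.3 uses Maurey's empirical method, as in [RV08], and extracts an additional gain from the spectral gap.

### 1.5 Notations and Organization

Write $Ah=(a_k^*h)_{k\le m}$. Operations on vectors in $\mathbb C^m$ are entrywise. Angle brackets denote the average over $k$, and inside them $a$ stands for $a_k$. On $\mathbb C^m$ we use the normalized norms $\|u\|_q=\langle|u|^q\rangle^{1/q}$. Thus $A^*u=\langle u\,a\rangle$, and we set $\Sigma=A^*A=\langle aa^*\rangle$.

A norm without subscript is the Euclidean or operator norm, and $\|\cdot\|_*$ is the nuclear norm. The letters $c,C$ denote positive absolute constants that may change between lines. Derivatives are taken in the real and imaginary parts of $Z$, and

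$$\chi(Z)=\max\{0,-\lambda_{\min}(\nabla^2f(Z))\}.$$

Section 2 states the geometric results. Sections 3 and 4 give the algorithm and the examples, and Section 5 discusses limitations. The main proofs are in Section 6.

## 2 The Geometry of the Objective Function

### 2.1 A Glimpse of the Limiting Landscape

This subsection is motivation only. Let $p=1$ and $\|x\|=1$, and write $z=\alpha x+h$ with $\alpha\ge0$ and $x^*h=0$. If the entries of $Ax$ behaved like Gaussians independent of $Ah$, we would have

$$2f(z)\approx2(1-\alpha^2)^2+(4\alpha^2-2)\|h\|^2+\|Ah\|_4^4.$$

The last term depends on the instrument and can be complicated. However, only its smallest value matters:

$$\kappa=\min_{\|h\|=1}\|Ah\|_4^4.$$

At a critical point with $\alpha=0$ we have $\|h\|^2\le1/\kappa$, so the coefficient of $\alpha^2$ is at most $4/\kappa-4$. There is therefore negative curvature towards $x$ when $\kappa>1$. Gaussian measurements have $\kappa\approx2$. The example (1.2) has $\kappa=1$ and lies exactly on the boundary, which is why we allow a second column.

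### 2.2 The Landscape of an Expander

**Definition 2.1.** Let $0<\lambda\le1/4$. Vectors $a_1,\dots,a_m\in\mathbb C^n$ with $\|a_k\|^2=n$ form a *$\lambda$-expander* if

$$\|\Sigma-I\|\le\sqrt\lambda,\qquad\big\|\big[\,|a_k^*a_l|^2-n\,\big]_{k,l}\big\|\le\lambda mn,\qquad\big\|\big[(a_k^*a_l)^2\big]_{k,l}\big\|\le\lambda mn.$$

The last two matrices are the Gram matrices of $a_ka_k^*-I$ and of $a_ka_k^\top$. Their bounds are therefore equivalent to

$$\langle|a^*Xa-\operatorname{tr}X|^2\rangle\le\lambda n\|X\|_F^2,\qquad\langle|a^*X\bar a|^2\rangle\le\lambda n\|X\|_F^2\qquad\text{for all }X\in\mathbb C^{n\times n}.\tag{2.1}$$

The second Gram matrix has trace $mn^2$ and rank at most $\min(m,n^2)$. Hence $\lambda\ge\max(n/m,1/n)$.

We allow two signal models.

- **(U)** $x$ is uniform on the unit sphere. In this case put $\mu=1$.
- **(P)** $x(j)=\rho_j\zeta_j$, where the $\zeta_j$ are independent and uniform on the unit circle. The moduli are fixed, with $\sum_j\rho_j^2=1$ and $\rho_j^2\le\mu/n$, and $\mathbb E|a_k^*x|^2=1$ for every $k$.

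The last requirement in (P) is automatic if the moduli are equal, or if all entries of the $a_k$ are unimodular. Throughout, $\ell=\mu\log m$.

**Theorem 2.2 (Main Geometric Result).** *There are absolute constants $c,C,C_0>0$ with the following property. Let $\gamma\in(0,1]$, let $a_1,\dots,a_m$ be any $\lambda$-expander with*

$$\lambda\le c\,(\gamma/\ell)^{C_0},$$

*and draw $x$ from (U) or (P). With probability at least $1-1/m$, the function $f$ is benign for every $p\ge2$. On the same event it is benign for $p=1$ if $\kappa\ge1+\gamma$. In these cases,*

$$\begin{aligned}
&\text{(a)}\quad\|ZZ^*-xx^*\|_*\le C\ell^8\sqrt{f(Z)}&&\text{for all }Z,\\
&\text{(b)}\quad\|\nabla f(Z)\|_F\ge\|Z\|_F&&\text{if }\|Z\|_F\ge2,\\
&\text{(c)}\quad\|\nabla f(Z)\|_F+\chi(Z)\ge c\gamma f(Z)&&\text{if }\|Z\|_F\le2.
\end{aligned}$$

For $p\ge2$ one simply takes $\gamma=1$. Part (a) with $p=n$ also shows that $xx^*$ is the only positive semidefinite matrix consistent with the data, so PhaseLift is exact.

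The spectral condition has a converse. A basic estimate in the Gaussian analysis [SQW18] is $\langle|a^*x|^2aa^*\rangle\approx I+xx^*$. For tight frames, this can hold in mean square only if the frame is an expander.

**Proposition 2.3.** *Suppose $\|a_k\|^2=n$ and $\Sigma=I$, and let $\lambda$ be the best constant in (2.1). Under (U), the matrix $E=\langle|a^*x|^2aa^*\rangle-I-xx^*$ satisfies*

$$(\mathbb E\|E\|^2)^{1/2}\ge\frac{\lambda n-3}{\sqrt2\,(n+1)}.$$

*Proof.* Let $X$ be extremal in (2.1), with $\|X\|_F=1$. If it is extremal for the first inequality, we may take it traceless, and we put $h=Xx$. Otherwise put $h=X\bar x$. The identity

$$\mathbb E|u^*x|^2|w^*x|^2=\frac{\|u\|^2\|w\|^2+|u^*w|^2}{n(n+1)}$$

gives $\mathbb E\langle|a^*x|^2|a^*h|^2\rangle=(1+\lambda)/(n+1)$. Also $\mathbb E\|h\|^2=1/n$ and $\mathbb E|x^*h|^2\le2/(n(n+1))$. Thus $\mathbb E\,h^*Eh\ge(\lambda n-3)/(n(n+1))$. Apply Cauchy–Schwarz and $\mathbb E\|h\|^4\le2/n^2$. ∎

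### 2.3 Key Steps in the Geometric Analysis

Put $\xi=Ax$ and $M=\langle|\xi|^2aa^*\rangle$. In the next three propositions, $x$ follows (P) and $\lambda\le c\,\ell^{-1024}$. Each holds with probability at least $1-Cm^{-2}$.

**Proposition 2.4 (Quadratic Terms).** *Both $\|M-I-xx^*\|$ and $\|\langle\xi^2aa^\top\rangle-2xx^\top\|$ are at most $C\ell\sqrt\lambda$.*

The main difficulty is the term that is cubic in the search direction.

**Proposition 2.5 (Cubic Term).** *For all $h\perp x$, with $v=Ah$,*

$$|\langle\bar\xi\,|v|^2v\rangle|\le C\sqrt\ell\,\lambda^{1/128}\,\|h\|\,\|v\|_4^2.$$

This term is linear in $x$. It therefore suffices to approximate the vectors $A^*(|v|^2v)-2\|h\|^2h$ by a set with far fewer than $e^n$ elements. When $v$ is spread out, we show that this vector can be decoded from a very noisy copy of $h$. When $v$ has large entries, we show that they can be reconstructed from a short list of detectors.

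Extra columns can only increase the intensities. To control them we need to know that every direction raises some intensities to first order.

**Proposition 2.6 (One-Sided Growth).** *For all $h\perp x$,*

$$\big\|\big(\Re(\bar\xi\,Ah)\big)_+\big\|_2\ge c\,\ell^{-15/2}\|h\|.$$

The remaining step is deterministic.

**Proposition 2.7.** *Let $\|x\|=1$, $\Lambda\ge1$ and $\delta\Lambda\le c\gamma$. Suppose that $\|\Sigma-I\|$ and the two norms in Proposition 2.4 are at most $\delta$. Suppose also that for all $h\perp x$, with $v=Ah$,*

$$|\langle\bar\xi|v|^2v\rangle|\le\delta\|h\|\|v\|_4^2,\qquad\|(\Re\,\bar\xi v)_+\|_2\ge\|h\|/\Lambda.$$

*Then (a) holds with $\Lambda$ in place of $\ell^8$, and (b) holds. Moreover, (c) holds if $p\ge2$ or $\kappa\ge1+\gamma$.*

*Proof of Theorem 2.2.* Take $C_0=1024$. Under (P), combine the four propositions with $\delta=C\sqrt\ell\lambda^{1/128}$ and $\Lambda=C\ell^{15/2}$. The failure probability $Cm^{-2}$ is at most $1/m$, because $m\ge1/\lambda$ is large. Parts (a)–(c) imply that $f$ is benign.

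Under (U), write $x=Ux'$, where $x'$ follows (P) with equal moduli and $U$ is an independent Haar unitary. For each $U$, the vectors $U^*a_k$ form a $\lambda$-expander with the same $\kappa$. Apply the first case conditionally on $U$. ∎

## 3 Optimization by Trust-Region Method

A trust-region step of radius $\Delta$ moves from $Z$ to a minimizer of the second-order Taylor model of $f$ over the ball of radius $\Delta$ about $Z$. See [SQW18, Section 3] for the efficient solution of this subproblem.

**Theorem 3.1.** *Suppose the $a_k$ form a $\lambda$-expander, $\|x\|=1$, and (b) and (c) hold. Let $0<\epsilon\le1$ and $\Delta=c\gamma\epsilon/n^2$. From any starting point with $\|Z^{(0)}\|_F\le2$, the method reaches $f\le\epsilon$ within $Cn^5/(\gamma\epsilon)^3$ steps.*

*Proof.* We use $\|a_k\|^2=n$ and $\frac12I\preceq\Sigma\preceq2I$. These give $f(Z^{(0)})\le Cn$, and $\|Z\|_F^2\le C\sqrt n$ on the initial sublevel set. They also bound the second and third derivatives of $f$ by $Cn^2$ within distance one of that set.

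If $f(Z)>\epsilon$, then $\|\nabla f(Z)\|_F$ or $\chi(Z)$ is at least $\epsilon'=c'\gamma\epsilon$, for an absolute constant $c'>0$. A step along the negative gradient, or along a suitably signed eigenvector, lowers the model by at least $\epsilon'\Delta^2/2$. The model error is at most $Cn^2\Delta^3\le\epsilon'\Delta^2/4$. Each step therefore lowers $f$ by at least $\epsilon'\Delta^2/4$. ∎

By (a), the output satisfies $\|ZZ^*-xx^*\|_*\le C\ell^8\sqrt\epsilon$.

**Remark 3.2 (Noise).** Replace $y_k^2$ by $y_k^2+e_k$, and suppose $N=\langle e\,aa^*\rangle$ has norm at most $1/4$. The objective changes by $-\operatorname{tr}(Z^*NZ)$ plus a constant. At any of its second-order critical points, $\|\nabla f\|_F\le2\|N\|\|Z\|_F$ and $\chi\le2\|N\|$. Parts (b), (c) and (a) then give $\|ZZ^*-xx^*\|_*\le C\ell^8\sqrt{\|N\|/\gamma}$.

## 4 Structured Measurement Schemes

### 4.1 Deterministic Masks

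Let $G$ be an abelian group of order $n$ with characters $e_1,\dots,e_n$. Given unimodular masks $d_1,\dots,d_L$ on $G$, put $a_{b,k}=d_be_k$.

**Proposition 4.1.** *Suppose that every ratio $d=d_b\overline{d_{b'}}$ with $b\ne b'$ satisfies*

$$\Big|\sum_j\overline{d(j)}\,d(j+u)\Big|\le\epsilon n\quad(u\ne0),\qquad\Big|\sum_jd(j)\,d(u-j)\Big|\le\epsilon n\quad(u\in G).$$

*Then $\Sigma=I$, and (2.1) holds with $\lambda=1/L+\epsilon$.*

*Proof.* Each mask gives an orthogonal basis, so $\Sigma=I$. By Parseval's identity, the two left sides of (2.1) equal

$$\sum_{u\ne0}\frac1L\sum_b\Big|\sum_j\overline{d_b(j)}d_b(j+u)X_{j,j+u}\Big|^2\quad\text{and}\quad\sum_u\frac1L\sum_b\Big|\sum_j\overline{d_b(j)d_b(u-j)}X_{j,u-j}\Big|^2.$$

For fixed $u$, the $L$ coefficient vectors have squared norm $n$ and pairwise inner products of modulus at most $\epsilon n$. Their Gram matrix has norm at most $n+L\epsilon n$. Sum over $u$. ∎

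**Corollary 4.2 (Defocus).** *Consider (1.2) with $L\le q$ and $p\ge2$.*

1. *If $L\ge C\log^{C_0}n$, then $f$ is benign for all but a $1/m$ fraction of images.*
2. *Let $x_0$ be any unit image with $\max_j|x_0(j)|^2\le\mu/n$. Place one known plate of independent uniform phases in front of it, the same for all exposures. If $L\ge C(\mu\log n)^{C_0}$, then $f$ is benign with probability at least $1-1/m$.*

*Proof.* In Proposition 4.1, the first sum is the sum of a nontrivial character and vanishes. The second is a product of two Gauss sums and has modulus $q$. Thus $\lambda\le1/L+1/q\le2/L$. Apply Theorem 2.2 with (U) and (P), respectively. ∎

### 4.2 Designs

A random vector $a$ with $\|a\|^2=n$ is a *$t$-design* if $\mathbb E(aa^*)^{\otimes t}$ is the same as for the uniform distribution on that sphere.

**Corollary 4.3.** *Draw $a_1,\dots,a_m$ independently from any 2-design, with $Cn\log^{C_0+1}n\le m\le n^2$. With probability at least $1-C/m$ over the vectors, $f$ is benign for every $p\ge2$, for all but a $1/m$ fraction of signals. For a 3-design this also holds for $p=1$.*

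*Proof.* For a 2-design,

$$\mathbb Eaa^*=I,\qquad\mathbb E|a^*Xa-\operatorname{tr}X|^2\le\|X\|_F^2,\qquad\mathbb E|a^*X\bar a|^2\le2\|X\|_F^2.$$

Apply Lemma A.4 to the empirical second moments of $a$, $aa^*-I$ and $aa^\top$. These have squared Euclidean norms at most $n$, $n^2$ and $n^2$. We obtain a $\lambda$-expander with $\lambda=Cn\log m/m$.

For a 3-design and a unit vector $h$, we have $\mathbb E|a^*h|^4=2n/(n+1)$ and $\mathbb E|a^*h|^6\le6$. Since $n$ is large, $\mathbb E\min(|a^*h|,8)^4\ge7/4$. This truncated function is bounded and Lipschitz. Symmetrization and vector contraction [Mau16] bound the expected supremum over $h$ of its empirical deviation by $C\sqrt{n/m}$. The bounded differences inequality now gives $\kappa\ge3/2$ with probability $1-e^{-cm}$. ∎

## 5 Discussion

**Sample complexity.** The exponent $C_0=1024$ comes from repeated crude interpolation, and the theorem should be read asymptotically. We do not know whether a constant number of defocus settings suffices.

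**The second column.** When $\kappa=1$, the limiting landscape of Section 2.1 has degenerate saddles. Our estimates do not decide whether these become local minimizers for $p=1$.

**Instruments without a gap.** A single oversampled Fourier pattern is not an expander. Neither is ptychography with a small probe, where the walk on detectors moves only between overlapping windows. A version of Theorem 2.2 under local expansion would be the natural next step.

## 6 Proofs of Technical Results for Function Landscape

### 6.1 Auxiliary Lemmas

We use $\lambda n\ge1$ and $\frac12\|h\|^2\le\|Ah\|_2^2\le2\|h\|^2$ without comment. By duality, (2.1) gives

$$\|\langle u\,(aa^*-I)\rangle\|_F\le\sqrt{\lambda n}\,\|u\|_2,\qquad\|\langle u\,aa^\top\rangle\|_F\le\sqrt{\lambda n}\,\|u\|_2.\tag{6.1}$$

Taking $X=hh^*$ in (2.1) gives

$$\|Ah\|_4^4\le4\lambda n\|h\|^4.\tag{6.2}$$

Define the deviation of the fourth moments from their Gaussian values:

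$$T_{ijkl}=\big\langle a(i)a(j)\overline{a(k)a(l)}\big\rangle-\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}.$$

Here $i,j,k,l$ index coordinates. A *flattening* of $T$ is a matrix obtained by splitting its four indices into two nonempty groups.

**Lemma 6.1.** *Every flattening of $T$ has norm at most $4\sqrt\lambda\,n$.*

*Proof.* Up to symmetry there are three cases.

The split $ij\,|\,kl$ has norm at most $\lambda n+2$, by (2.1).

The split $ik\,|\,jl$ is the map $X\mapsto\langle(a^*Xa)aa^*\rangle-(\operatorname{tr}X)I-X$. Its value equals

$$\big\langle(a^*Xa-\operatorname{tr}X)(aa^*-I)\big\rangle+(\operatorname{tr}X)(\Sigma-I)+\operatorname{tr}\big(X(\Sigma-I)\big)I-X.$$

By (2.1) and (6.1), its norm is at most $\lambda n+2\sqrt\lambda n+1$.

For a single index against the other three, the moment part is $h\mapsto\langle(a^*h)\,a\otimes a\otimes\bar a\rangle$. The Gram matrix of the triple tensors is the entrywise product of $[(a_k^*a_l)^2]$ and a positive semidefinite matrix with diagonal $n$. By Schur's inequality its norm is at most $\lambda mn^2$. The moment part thus has norm at most $\sqrt{2\lambda}\,n$. Each of the two delta terms has norm $\sqrt n\le\sqrt\lambda\,n$. ∎

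Put $T(u,v,w)_i=\sum_{j,k,l}T_{ijkl}\,\overline{u(j)}v(k)w(l)$, and define

$$F(h)=T(h,h,h)=A^*(|Ah|^2Ah)-2\|h\|^2h,\qquad\mathcal H_t=\{h:\|h\|\le1,\ \|Ah\|_4\le t\}.$$

**Lemma 6.2 (First Covering Estimate).** *For $t,\sigma\ge1$ there is a set $\mathcal N\subset\mathcal H_t$ with $|\mathcal N|\le4e^{2n/\sigma^2}$ such that every $h\in\mathcal H_t$ has some $h'\in\mathcal N$ with*

$$\|F(h)-F(h')\|\le C\sqrt\lambda\,\sigma^3t^2.$$

*Proof.* Let $h\in\mathcal H_t$, $v=Ah$ and $g\sim\mathcal{CN}(0,I/n)$. Then

$$F(h+\sigma g)-F(h)=\sigma\big[T(g,h,h)+2T(h,h,g)\big]+\sigma^2\big[2T(g,g,h)+T(h,g,g)\big]+\sigma^3T(g,g,g).$$

The two linear terms are

$$\big(\langle v^2aa^\top\rangle-2hh^\top\big)\bar g\qquad\text{and}\qquad\big(\langle|v|^2aa^*\rangle-\|h\|^2I-hh^*\big)g.$$

By (6.1) and $\|\Sigma-I\|\le\sqrt\lambda$, both matrices have Frobenius norm at most $3\sqrt{\lambda n}\,t^2$. These terms therefore have root mean square norm at most $3\sqrt\lambda\,t^2$.

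For the other terms, contracting $\bar g$ with $g$ produces the matrix

$$R=\Big[\frac1n\sum_jT_{ijjl}\Big]_{i,l}=\Sigma-I-I/n,\qquad\|R\|\le2\sqrt\lambda.$$

By Lemma 6.1, contracting one index of $T$ with $h$ leaves a tensor of squared Frobenius norm at most $16\lambda n^2$. Likewise $\|T\|_F^2\le16\lambda n^3$. Wick's formula now shows that each of

$$T(g,g,h)-Rh,\qquad T(h,g,g),\qquad T(g,g,g)-2Rg$$

has mean square norm at most $32\lambda$. By Markov's inequality,

$$\mathbb P\big(\|F(h+\sigma g)-F(h)\|\le\varrho\big)\ge\tfrac12,\qquad\varrho=C\sqrt\lambda\,\sigma^3t^2.\tag{6.3}$$

Choose $\mathcal N\subset\mathcal H_t$ maximal such that its images under $F$ are pairwise more than $2\varrho$ apart. The sets $E_h=\{w:\|F(w)-F(h)\|\le\varrho\}$, $h\in\mathcal N$, are disjoint. Let $P_h$ be the law of $h+\sigma g$. By (6.3) and Cauchy–Schwarz,

$$\tfrac14\le P_h(E_h)^2\le P_0(E_h)\int\Big(\frac{dP_h}{dP_0}\Big)^2dP_0\le P_0(E_h)\,e^{2n/\sigma^2}.$$

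Summing over $h\in\mathcal N$ bounds its size. Maximality gives the approximation. ∎

To treat large entries, define for $\tau>0$

$$\phi_\tau(\zeta)=\frac{\zeta}{|\zeta|}\min\{(|\zeta|-\tau)_+,\tau\},\qquad\phi_\tau(0)=0,\qquad\eta=\eta(\tau)=(\lambda+\tau^{-2})^{1/14}.$$

The map $\phi_\tau$ is the difference of the projections onto the discs of radii $2\tau$ and $\tau$, so it is 2-Lipschitz.

**Lemma 6.3 (Second Covering Estimate).** *Suppose $\eta\le1/8$ and $\tau\le\eta\sqrt n$. There is a set $\mathcal U\subset\{u\in\mathbb C^m:\|u\|_2\le C\}$ with*

$$\log(m|\mathcal U|)\le C\eta^2\tau^{-2}\,n\log m$$

*such that every $h$ with $\|h\|\le1$ has some $u\in\mathcal U$ with $\|\phi_\tau(Ah)-u\|_1\le C\eta/\tau$.*

*Proof.* **Step 1: separate the large entries.** Let $w$ minimize

$$\|h-w\|^2+\eta^{-2}\|(|Aw|-\eta\tau)_+\|_2^2.$$

The optimality condition is $h=w+A^*\nu$, where $\nu$ has the phases of $Aw$ and $|\nu|=\eta^{-2}(|Aw|-\eta\tau)_+$. Hence

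$$|Aw|\le\eta\tau+\eta^2|\nu|,\qquad\eta\tau\|\nu\|_1+\eta^2\|\nu\|_2^2=w^*(h-w)\le\tfrac14.\tag{6.4}$$

Put $K=1/(\eta\tau)$ and $\nu'=|\Re\nu|+|\Im\nu|$. Then $\|\nu'\|_1\le K$ and $\|\nu'\|_2\le1/\eta$.

**Step 2: sample.** Define a random vector $Y$ as follows. For each $k$, it equals $K\operatorname{sign}(\Re\nu_k)a_k$ with probability $|\Re\nu_k|/(mK)$, and $\mathrm iK\operatorname{sign}(\Im\nu_k)a_k$ with probability $|\Im\nu_k|/(mK)$. Otherwise it is zero. Then $\mathbb EY=A^*\nu$.

Let $\hat h$ be the average of $s=\lceil\eta^2n/\tau^2\rceil\le2\eta^2n/\tau^2$ independent copies of $Y$. It lies in a set of at most $(5m)^s$ vectors that does not depend on $h$.

We have

$$\mathbb E|a_k^*Y|^2=K\big(n\langle\nu'\rangle+a_k^*Ua_k\big),\qquad U=\langle\nu'(aa^*-I)\rangle.$$

The matrix $U$ is traceless. By (2.1) and (6.1), the displayed expectation, as a function of $k$, has $\|\cdot\|_2$ norm at most $Kn(K+\lambda/\eta)$. By (6.2), $\mathbb E\|AY\|_4^4\le4K^4\lambda n^3$. Expanding the fourth moment of a sum of independent centered variables, the error $e=A(A^*\nu-\hat h)$ satisfies

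$$\mathbb E\|e\|_4^4\le C\frac{n^2}{s^2}K^2\Big(K+\frac\lambda\eta\Big)^2+C\frac{n^3}{s^3}K^4\lambda\le C\eta^{-10}(1+\lambda\tau^2)=C\eta^4\tau^2.$$

Fix an outcome with $\|e\|_4^4\le C\eta^4\tau^2$.

**Step 3: compare.** We have $Ah-A\hat h=Aw+e$ and $|e|\le\eta\tau+|e|^2/(\eta\tau)$. By (6.4),

$$|Ah-A\hat h|\le2\eta\tau+d,\qquad d=\eta^2|\nu|+\frac{|e|^2}{\eta\tau},\qquad\|d\|_2\le C\eta.$$

Both $\phi_\tau(Ah)$ and $\phi_\tau(A\hat h)$ vanish outside $\{|Ah|>\tau/2\}\cup\{d>\tau/4\}$. This set contains at most a $C/\tau^2$ fraction of the indices. Therefore $\|\phi_\tau(A\hat h)\|_2\le C$. The Lipschitz bound and Cauchy–Schwarz give $\|\phi_\tau(Ah)-\phi_\tau(A\hat h)\|_1\le C\eta/\tau$. Let $\mathcal U$ consist of the vectors $\phi_\tau(A\hat h)$ obtained in this way. ∎

**Lemma 6.4.** *With probability at least $1-Cm^{-2}$, we have $\|\xi\|_\infty\le C\sqrt\ell$ and*

$$|\langle\bar\xi\,\phi_\tau(Ah)\rangle|\le C\sqrt\ell\,\frac{\lambda^{1/14}+\tau^{-1/7}}{\tau}\qquad\text{for all }\tau>0\text{ and }\|h\|\le1.$$

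*Proof.* The first bound is Lemma A.1 applied to the $a_k$. For the second, note that

$$\|\phi_\tau(Ah)\|_1\le\min\{2/\tau,\ \|Ah\|_4^4/\tau^3\}.\tag{6.5}$$

This settles the case $\eta>1/8$. Together with (6.2), it also settles the case $\tau>\eta\sqrt n$.

In the remaining case, apply Lemma A.1 to $A^*\mathcal U$. It gives $|\langle\bar\xi u\rangle|\le C\sqrt\ell\,\eta/\tau$ for all $u\in\mathcal U$. The approximation in Lemma 6.3 adds at most $C\|\xi\|_\infty\eta/\tau$.

Take a union bound over the $O(\log m)$ powers of two that fall in this case. For general $\tau$, choose a power of two with $\tau'\le\tau<2\tau'$ and use $\phi_\tau(v)=(\tau/\tau')\phi_{\tau'}(\tau'v/\tau)$. ∎

### 6.2 Proof of Proposition 2.4

The two matrices have the forms

$$\sum_{j,l}\overline{x(j)}x(l)B_{jl}\qquad\text{and}\qquad\sum_{j,l}x(j)x(l)B'_{jl},$$

where $B_{jl}$ and $B'_{jl}$ are $n\times n$ slices of $T$. We bound their moments of order $q=3\log m$.

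For the terms with $j\ne l$, Lemma A.3 replaces the second factor by an independent copy of $x$. Apply Lemma A.2 in $j$. This leaves a block row and a block column, each of which is a series with random phases indexed by $l$. Apply Lemma A.2 to each. The four resulting matrices are flattenings of $T$, and each application contributes a factor $C\sqrt{q\mu/n}$. By Lemma 6.1 the total is at most $C\ell\sqrt\lambda$.

Since $\mathbb E|a_k^*x|^2=1$, the diagonal terms of the first sum add up to $\Sigma-I-\operatorname{diag}(\rho_j^2)$. This has norm at most $\sqrt\lambda+\mu/n$. The diagonal terms of the second sum have independent uniform phases $\zeta_j^2$. Their block row and block column are submatrices of flattenings, so Lemma A.2 bounds them by $C\sqrt q\,\mu\sqrt\lambda$. Markov's inequality finishes the proof. ∎

### 6.3 Proof of Proposition 2.5

Work on the event of Lemma 6.4. We first show that for each power of two $t\in[1,2\sqrt n]$,

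$$\sup_{h\in\mathcal H_t}|x^*F(h)|\le C\sqrt\ell\,\lambda^{1/16}t^3.\tag{6.6}$$

Take $\sigma=\lambda^{-1/8}$ in Lemma 6.2, and put $\tau=t\sqrt\sigma$. For $h\in\mathcal N$ and $v=Ah$, split

$$F(h)=\Big[A^*\big(|v|^2v\,1_{|v|\le\tau}\big)-2\|h\|^2h\Big]+A^*\big(|v|^2v\,1_{|v|>\tau}\big).$$

The bracket has norm at most $4\tau t^2$. Since $\sigma^2\le n$, Lemma A.1 bounds its inner product with $x$ by $C\sqrt\ell\,\tau t^2/\sigma$, simultaneously over $\mathcal N$. The last term contributes at most $\|\xi\|_\infty t^4/\tau$. Passing from $\mathcal N$ to $\mathcal H_t$ costs $C\lambda^{1/8}t^2$. This proves (6.6), and we take a union bound over $t$.

Now let $h\perp x$ be a unit vector. Put $v=Ah$, $t=\|v\|_4$ and $\beta=\lambda^{1/128}$. Then $2^{-1/2}\le t\le\sqrt n$ and $x^*F(h)=\langle\bar\xi|v|^2v\rangle$.

If $t\le\beta^{-7}$, then (6.6) gives the bound $C\sqrt\ell\,\beta^8t^3\le C\sqrt\ell\,\beta t^2$.

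If $t>\beta^{-7}$, use the identity $|v|^2v=8\int_0^\infty\tau\phi_\tau(v)\,d\tau$. Apply Lemma 6.4 below $\tau_1=t^2/\beta$ and (6.5) above it. This gives

$$|\langle\bar\xi|v|^2v\rangle|\le C\sqrt\ell\,\big(\lambda^{1/14}\tau_1+\tau_1^{6/7}+t^4/\tau_1\big)\le C\sqrt\ell\,\beta t^2,$$

because $\lambda^{1/14}\le\beta^2$ and $t^{-2/7}\le\beta^2$. ∎

### 6.4 Proof of Proposition 2.6

Work on the events of Proposition 2.4 and Lemma 6.4. Let $h\perp x$ be a unit vector, and put $v=Ah$ and $\psi=\Re(\bar\xi v)$. Then

$$\langle\psi^2\rangle=\tfrac12h^*Mh+\tfrac12\Re\langle\bar\xi^2v^2\rangle\ge\tfrac14.$$

Also $|\langle\psi\rangle|\le|x^*(\Sigma-I)h|\le\sqrt\lambda$. Since $|\psi|=2\psi_+-\psi$, we get $\|\psi\|_1\le2\|\psi_+\|_2+\sqrt\lambda$.

For $\tau_0\ge1$, define real weights $\omega$ by

$$\omega v=4\int_{\tau_0}^\infty\phi_\tau(v)\,d\tau,$$

with $\omega_k=0$ when $v_k=0$. The same integral from zero equals $|v|v$, and $|\phi_\tau(v)|\le|v|/2$. Hence $(|v|-2\tau_0)_+\le\omega\le|v|$. The integrand vanishes for $\tau\ge\sqrt n$, so Lemma 6.4 gives

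$$\langle|\psi|\,\omega\rangle=2\langle\psi_+\omega\rangle-\langle\psi\,\omega\rangle\le3\|\psi_+\|_2+C\sqrt\ell\,\big(\lambda^{1/14}\log m+\tau_0^{-1/7}\big).$$

Combining these estimates,

$$\tfrac14\le\|\xi\|_\infty\langle|\psi||v|\rangle\le C\sqrt\ell\,\tau_0\big(\|\psi_+\|_2+\sqrt\lambda\big)+C\ell\big(\lambda^{1/14}\log m+\tau_0^{-1/7}\big).$$

Choose $\tau_0=(C'\ell)^7$ with $C'$ a large constant. By the assumption on $\lambda$, the terms that do not involve $\psi_+$ sum to at most $1/8$. Thus $\|\psi_+\|_2\ge c\,\ell^{-15/2}$. ∎

### 6.5 Proof of Proposition 2.7

Multiply $Z$ on the right by a unitary matrix so that its columns satisfy $z_1=\alpha x+h$, with $\alpha\ge0$ and $h,z_2,\dots,z_p\perp x$. Put

$$H=ZZ^*-xx^*,\qquad\theta=1-\alpha^2,\qquad v=Ah,\qquad\psi=\Re(\bar\xi v),\qquad u=\sum_{j\ge2}|Az_j|^2.$$

The residual $r=(a_k^*Ha_k)_k$ satisfies $2f=\|r\|_2^2$ and

$$r=-\theta|\xi|^2+2\alpha\psi+|v|^2+u.\tag{6.7}$$

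With $S=\langle r\,aa^*\rangle$, differentiation gives

$$\nabla f=2SZ,\qquad\nabla^2f[W,W]=2\operatorname{tr}(W^*SW)+4\big\langle(\Re\,a^*WZ^*a)^2\big\rangle.$$

**Part (a).** We have $\langle r\rangle=\operatorname{tr}(\Sigma H)$, $\langle r(|\xi|^2-1)\rangle=\operatorname{tr}((M-\Sigma)H)$ and $\||\xi|^2-1\|_2^2\le1+3\delta$. Therefore

$$|\operatorname{tr}H|\le\|r\|_2+\delta\|H\|_*,\qquad|\theta|\le(1+2\delta)\|r\|_2+2\delta\|H\|_*.$$

By (6.7), $2\alpha\psi\le r+\theta|\xi|^2$. Taking positive parts gives $2\alpha\|h\|\le\Lambda(\|r\|_2+2|\theta|)$.

The compression of $H$ to $x^\perp$ is positive semidefinite with trace $\operatorname{tr}H+\theta$. Hence

$$\|H\|_*\le2|\theta|+2\alpha\|h\|+|\operatorname{tr}H|\le C\Lambda\|r\|_2+C\Lambda\delta\|H\|_*.$$

Absorbing the last term proves (a). It also gives

$$|\theta|\le1.01\|r\|_2,\qquad\alpha\|h\|\le C\Lambda\|r\|_2.\tag{6.8}$$

**Part (b).** For $\|Z\|_F\ge2$,

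$$\operatorname{tr}(Z^*SZ)=\langle\|a^*Z\|^4\rangle-\operatorname{tr}(Z^*MZ)\ge(1-\delta)^2\|Z\|_F^4-(2+\delta)\|Z\|_F^2\ge\|Z\|_F^2.$$

The claim follows by Cauchy–Schwarz.

**Part (c).** Let $\|Z\|_F\le2$ and $\varepsilon=\|\nabla f\|_F+\chi$. Average the Hessian over the two directions that perturb column $j$ by $w$ and by $\mathrm iw$. This gives

$$w^*Sw+\langle|Az_j|^2|Aw|^2\rangle\ge-\varepsilon\|w\|^2.\tag{6.9}$$

We have $x^*Sx=\operatorname{tr}(Z^*SZ)-\|r\|_2^2$ and $\|SZ\|_F\le\varepsilon$. So for $w=c_1x+c_2z_1$ with $c_1,c_2\in[-2,2]$,

$$w^*Sw=-c_1^2\|r\|_2^2+O(\varepsilon).$$

Sum (6.9) over all columns and use $\sum_j|Az_j|^2=r+|\xi|^2$. For $c_1=1$ we obtain

$$\|r\|_2^2\le\frac{w^*Mw}{p+1}+C\varepsilon.\tag{6.10}$$

*Case 1: $p=1$ and $\kappa\ge1+\gamma$.* Put $s=\|h\|^2$ and $D=\theta^2+\alpha^2s+\|v\|_4^4$. Expanding (6.7) and using the hypotheses,

$$\|r\|_2^2=2\theta^2+2\alpha^2s-2\theta s+\|v\|_4^4+O(\delta D).$$

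In particular $\|r\|_2^2\le CD$. For $w=x-\alpha z_1=\theta x-\alpha h$, we have $w^*Mw=2\theta^2+\alpha^2s+O(\delta D)$. Thus (6.10) becomes

$$2(\theta-s)^2+3\alpha^2s+2\big(\|v\|_4^4-s^2\big)\le C\delta D+C\varepsilon.$$

The bound on $\kappa$ gives $2(\|v\|_4^4-s^2)\ge\gamma\|v\|_4^4$. Also $\theta^2\le2(\theta-s)^2+2\|v\|_4^4$. The left side is therefore at least $\gamma D/3$, and $\gamma\|r\|_2^2\le C\varepsilon$ follows.

*Case 2: $p\ge2$ and $\alpha^2\le1/7$.* By (6.8), $\|r\|_2^2\ge0.72$. Taking $w=x$ in (6.10) gives

$$\|r\|_2^2\le0.67+C\varepsilon\le\tfrac{67}{72}\|r\|_2^2+C\varepsilon.$$

Hence $\|r\|_2^2\le C\varepsilon$.

*Case 3: $p\ge2$ and $\alpha^2>1/7$.* Sum (6.9) over $j\ge2$ with $w=h$, and eliminate $u$ using (6.7). Since $\langle r|v|^2\rangle=h^*Sh=-\alpha^2\|r\|_2^2+O(\varepsilon)$, we get

$$p\alpha^2\|r\|_2^2\le\theta\,h^*Mh-2\alpha\langle\psi|v|^2\rangle-\|v\|_4^4+Cp\varepsilon.$$

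We have $\|v\|_4^2\ge(1-\delta)\|h\|^2$. So the first two terms on the right sum to at most $B\|v\|_4^2$, where

$$B=\frac{1+\delta}{1-\delta}|\theta|+2\delta\alpha\|h\|\le1.02\|r\|_2$$

by (6.8). Now $B\|v\|_4^2-\|v\|_4^4\le B^2/4$. Dividing by $p\ge2$ gives

$$\frac17\|r\|_2^2\le\frac{1.02^2}{8}\|r\|_2^2+C\varepsilon.$$

Again $\|r\|_2^2\le C\varepsilon$. ∎

## Appendix A: Basic Tools and Results

**Lemma A.1.** *Under (P), for a fixed finite set $\mathcal V\subset\mathbb C^n$, with probability at least $1-m^{-3}$,*

$$|x^*w|\le C\|w\|\sqrt{\mu\log(m|\mathcal V|)/n}\qquad\text{for all }w\in\mathcal V.$$

This is Hoeffding's inequality for the real and imaginary parts, followed by a union bound.

**Lemma A.2 (Matrix Khintchine Inequality).** *Let $\zeta_j$ be independent uniform phases, and let the matrices $B_j$ have both dimensions at most $d$. For $q\ge\max(2,\log d)$,*

$$\Big(\mathbb E\Big\|\sum_j\zeta_jB_j\Big\|^q\Big)^{1/q}\le C\sqrt q\,\max\Big\{\Big\|\sum_jB_jB_j^*\Big\|,\Big\|\sum_jB_j^*B_j\Big\|\Big\}^{1/2}.$$

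This follows by inserting independent signs and integrating the tail bound of [Tro12, Theorem 1.5]. Its iterated use goes back to [HP93].

**Lemma A.3 (Decoupling).** *Let $X_j$ be independent and centered, and let $(X'_j)$ be an independent copy of the sequence. For real-bilinear maps $B_{jl}$ into a normed space and $q\ge1$,*

$$\mathbb E\Big\|\sum_{j\ne l}B_{jl}(X_j,X_l)\Big\|^q\le4^q\,\mathbb E\Big\|\sum_{j,l}B_{jl}(X_j,X_l')\Big\|^q.$$

*Proof.* We recall the standard argument. The left sum is four times the average, over a uniformly random subset $J$, of the sum over $j\in J$, $l\notin J$. In that sum we may replace $X_l$ by $X'_l$. The result is a conditional expectation of the full sum on the right. Apply Jensen's inequality twice. ∎

**Lemma A.4 (Matrix Chernoff Bound; [Tro12, Theorem 1.1]).** *Let $w_1,\dots,w_m$ be i.i.d. vectors of dimension at most $m$, with $\|w_k\|^2\le R$ and $Q=\mathbb Ew_kw_k^*$. With probability at least $1-m^{-2}$,*

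$$\|\langle ww^*\rangle\|\le C\big(\|Q\|+R\log m/m\big).$$

*If $Q=I$ and $m\ge CR\log m$, then $\|\langle ww^*\rangle-I\|\le C\sqrt{R\log m/m}$ with the same probability.*
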